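\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Otil}{\widetilde{O}}
\newcommand{\Sample}{\textsc{Sample}}
\newcommand{\Probe}{\textsc{Probe}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\polylog}{polylog}

\title{Determinant-Preserving Sparsification\\ by Rescaling a Spectral Sparsifier}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Durfee, Peebles, Peng and Rao proved that a weighted graph on $n$ vertices can
be reduced to $O(n^{1.5}\delta^{-2})$ edges, in $O(n^2\delta^{-2})$ time, while
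its spanning tree count changes by a factor of only $1\pm\delta$. We give a
short proof by a different route. We take an ordinary spectral sparsifier,
measure the factor by which its tree count is wrong, and correct it by
multiplying all weights by one number. The measurement is a trace estimate for
the Taylor series of the logarithm, in which every occurrence of the input graph
is replaced by a fresh sparsifier. Its analysis is a single variance
calculation, and it needs no accurate effective resistances.

The same calculation gives their $\Otil(n^2\delta^{-2})$ time bound for
approximating SDDM determinants, without Schur complements. We also show that
our sparsifier, like theirs, preserves the distribution of random spanning trees.
\end{abstract}

\section{Introduction}

By the matrix-tree theorem, the total weight $\T_G$ of the spanning trees of a
graph $G$ is the determinant of its Laplacian with one row and column deleted.
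A spectral sparsifier keeps each eigenvalue of this matrix within a factor of
$1\pm\epsilon$, which controls the determinant only up to $(1\pm\epsilon)^{n-1}$.
Durfee, Peebles, Peng and Rao~\cite{DPPR} showed that one can nevertheless find,
in quadratic time, a graph with about $n^{1.5}$ edges and almost the same
determinant.

Their proof makes the sampling so precise that the count comes out right by
itself. It bounds a second moment by grouping pairs of trees according to their
intersection and using negative correlation. It extends this bound to
approximate leverage scores, and then to general graphs by splitting edges and
passing to a limit. Finally, it implements the sampler with resistances of
relative error $n^{-1/4}$ and two rounds of rejection sampling.

In this paper we avoid these steps by sampling crudely and correcting
afterwards. Multiplying all weights by $t$ multiplies the tree count by
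$t^{n-1}$, so it is enough to estimate the ratio between the counts of a graph
and its sparsifier. We show that this ratio has a cheap estimator of small
variance.

\subsection{Our Results}

Our main result is a new proof of Theorem~1.1 of~\cite{DPPR}. We obtain it with
$\delta^{-1}$ in place of $\delta^{-2}$ in the number of edges, and the running
time hides no logarithmic factors.

\begin{theorem}\label{thm:sparsify}
Given a weighted graph $G$ on $n$ vertices and $0<\delta<1$, one can compute in
$O(n^2\delta^{-2})$ time a reweighted subgraph $H$ with $O(n^{1.5}\delta^{-1})$
edges that, with probability at least $0.9$, satisfies
\[
(1-\delta)\,\T_G\le \T_H\le(1+\delta)\,\T_G .
\]
\end{theorem}

The proof uses three standard tools: crude upper bounds on leverage scores, the
matrix Chernoff bound, and a Laplacian solver. None of them concerns
determinants, and no result of~\cite{DPPR} is used.

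Our estimator also gives Theorem~1.2 of~\cite{DPPR}, which is derived there from
a recursion on implicitly sparsified Schur complements.

\begin{theorem}\label{thm:det}
Given an $n\times n$ SDDM matrix and $0<\delta<1$, one can compute its
determinant up to a factor of $1\pm\delta$, with high probability, in
$\Otil(n^2\delta^{-2})$ time.
\end{theorem}

The sparsifier of~\cite{DPPR} also preserves the distribution of spanning trees.
Although Theorem~\ref{thm:sparsify} does not ask for this, we check separately
that cruder sampling does not lose it.

\begin{proposition}\label{prop:tv}
Draw $H$ by the algorithm of Theorem~\ref{thm:sparsify}, and then draw a random
spanning tree of $H$. The law of this tree is within total variation distance
$O(\delta)$ of that of a random spanning tree of $G$.
\end{proposition}

\subsection{Prior Work}

\subsubsection{Graph Sparsification}

Sampling by leverage scores is due to Spielman and Srivastava~\cite{SS}.
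Koutis, Levin and Peng~\cite{KLP} made it run in linear time on dense graphs.
Estimating scores from a constant number of Gaussian projections, as we do in
Section~\ref{sec:scores}, is a device used by Li, Miller and Peng~\cite{LMP}.

The analysis of determinant sparsifiers in~\cite{DPPR} builds on Janson's work
on random graphs~\cite{Janson}. Chu et al.~\cite{CGPSSW} sped up the
construction with short cycle decompositions. Li and Yang~\cite{LY} recently
reached time $\Otil(m+n^{1.5}\delta^{-1})$ on graphs with $m$ edges and
polynomially bounded weights, using $\ell_1$-regularized resistances. Both keep
the sampling framework of~\cite{DPPR} and add machinery for resistances. Our aim
is a short proof, and we do not match their running times.

\subsubsection{Determinant Estimation}

Barry and Pace~\cite{BP} estimate log-determinants by applying stochastic trace
estimation~\cite{Hutchinson} to the Taylor series of the logarithm. The work
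closest to ours is that of Hunter, El Alaoui and Bayen~\cite{HEB}, who
precondition this series by sparsifiers and trees, and telescope along a chain
of graphs. They multiply by the input matrix exactly, which costs about
$mn\delta^{-2}$ at the accuracy we need.

We change their estimator by resampling the input at every multiplication. This
way of keeping a matrix series unbiased was used for the Neumann series by
Agarwal, Bullins and Hazan~\cite{ABH}. Sampled products also appear in the trace
estimators of Braverman, Krishnan and Musco~\cite{BKM}. What we add is the
variance bound of Lemma~\ref{lem:probe}, and the observation that it implies
both theorems.

Two other counting algorithms could be combined with rescaling. That of Liu,
Peng and Yang~\cite{LPY} rests on the localization of electrical flows and takes
$\Otil(m^{1.5}\delta^{-1})$ time, which is cubic in $n$ on dense graphs. As noted
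in~\cite{LY}, simulated annealing with the tree sampler of Anari, Liu and
Vuong~\cite{ALV} takes $\Otil(n^2\delta^{-2})$ time, but this depends on the
mixing theory of strongly Rayleigh measures.

\subsubsection{Sampling Spanning Trees}

A further application in~\cite{DPPR} is an algorithm for sampling spanning
trees. It has been superseded by a nearly linear time sampler~\cite{ALOVV}, and
we do not reprove it. Our proof of Proposition~\ref{prop:tv} is a second moment
argument in the manner of~\cite{Janson,DPPR}. It is shortened by using a Poisson
number of samples, a device also found in determinantal
sampling~\cite{Derezinski}.

\subsection{Organization}

Section~\ref{sec:background} states the tools we cite, and
Section~\ref{sec:sketch} outlines the argument. Section~\ref{sec:sparsify} proves
Theorem~\ref{thm:sparsify}. Sections~\ref{sec:det} and~\ref{sec:tv} prove
Theorem~\ref{thm:det} and Proposition~\ref{prop:tv}, and are not needed for the
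main theorem. Appendix~\ref{sec:deferred} accounts for the error of the solver.

\section{Background}\label{sec:background}

Real arithmetic, elementary functions, and drawing a uniform or Gaussian number
take unit time. The notation $\Otil$ hides powers of $\log n$. An event holds
with high probability (w.h.p.) if its failure probability can be made $n^{-C}$
for any constant $C$.

We assume that $n$ exceeds a large constant and that $\delta\ge n^{-1/2}$.
Otherwise $H=G$ and Gaussian elimination meet the stated bounds. In particular,
we only ever take union bounds over polynomially many events.

\subsection{Graphs, Matrices, and Random Spanning Trees}

The graph $G=(V,E,w)$ has positive weights and $m\le n^2$ edges, parallel edges
having been merged. It is connected, as otherwise $\T_G=0$. Let
$b_e\in\mathbb{R}^{n-1}$ be the signed incidence vector of $e$ with its last
coordinate deleted. Then
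\[
L_G=\sum_e w_e b_eb_e^\top
\qquad\text{and}\qquad
\T_G=\sum_T\prod_{e\in T}w_e=\det L_G ,
\]
where $T$ ranges over spanning trees. A random spanning tree has law
$\mu_G(T)=\prod_{e\in T}w_e/\T_G$. We write $\|x\|_G=(x^\top L_Gx)^{1/2}$, and
call $H$ \emph{$\epsilon$-close} to $G$ if
$(1-\epsilon)L_G\preceq L_H\preceq(1+\epsilon)L_G$. The operator and Frobenius
norms are $\|\cdot\|$ and $\|\cdot\|_F$.

For a standard Gaussian vector $g$, a symmetric matrix $A$ and vectors $a,a'$,
\begin{equation}\label{eq:gauss}
\E[g^\top Ag]=\tr A,\qquad
\Var[g^\top Ag]=2\|A\|_F^2,\qquad
\E[(g^\top a)^2(g^\top a')^2]\le3\|a\|^2\|a'\|^2 .
\end{equation}
A vector with law $\mathcal N(0,L_G)$ can be drawn in $O(m)$ time as
$\sum_e g_e\sqrt{w_e}\,b_e$, with independent standard Gaussians $g_e$.
Applying $L_G^{-1}$ to it gives a vector with law $\mathcal N(0,L_G^{-1})$.

\subsection{Leverage Scores and Sampling}

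The leverage score of $e$ is $\tau_e=w_eb_e^\top L_G^{-1}b_e$. It equals the
probability that a random spanning tree contains $e$, and $\sum_e\tau_e=n-1$.

\begin{fact}[{\cite[Sections 2.5 and 6 of the arXiv version]{KLP}}]\label{fact:upper}
In $O(m)+\Otil(n)$ time one can compute numbers $u_e$ such that, w.h.p.,
$u_e\ge\tau_e$ for all $e$ and $\sum_eu_e=\Otil(n)$.
\end{fact}

These are the sampling weights of the linear time algorithm of~\cite{KLP}: they
are scaled stretches over a low-stretch tree of a crude sparsifier.

Given rates $\lambda_e>0$, let $\Sample(\lambda)$ be the random subgraph of $G$
in which $e$ has weight $w_eN_e/\lambda_e$, where the $N_e$ are independent
Poisson variables with means $\lambda_e$. Thus $N_e/\lambda_e$ has mean $1$ and
variance $1/\lambda_e$. To generate this graph, draw a Poisson number with mean
$\sum_e\lambda_e$, and then draw that many independent edges with probabilities
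proportional to $\lambda_e$. After $O(m)$ time to build an alias
table~\cite{Vose}, each call takes $O(n+\sum_e\lambda_e)$ time w.h.p.

\begin{fact}[{\cite{SS}, \cite[Theorem 1.1]{Tropp}}]\label{fact:chernoff}
If $\tau_e/\lambda_e\le h$ for all $e$, and $0<\epsilon<1$, then
$\Sample(\lambda)$ is $\epsilon$-close to $G$ with probability at least
$1-2n\exp(-\epsilon^2/(3h))$.
\end{fact}

The matrix Chernoff bound gives this for binomial $N_e$ with means $\lambda_e$,
and hence for their Poisson limits. In particular, the rates $Cu_e\log n$ give
w.h.p.\ a $\frac14$-close graph with $\Otil(n)$ edges.

\subsection{Laplacian Solvers}

\begin{fact}[\cite{ST}]\label{fact:solve}
Given a connected graph $P$ with $s$ edges and a vector $z$, one can compute in
$\Otil(s)$ time, w.h.p., a vector $x$ with
$\|x-L_P^{-1}z\|_P\le n^{-10}\|L_P^{-1}z\|_P$.
\end{fact}

We treat solves of this accuracy as exact, and justify doing so in
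Appendix~\ref{sec:deferred}.

\section{Sketch of the Results}\label{sec:sketch}

Let $P$ be a sample of $s$ edges of $G$, and put
\begin{equation}\label{eq:series}
Y=I-L_P^{-1/2}L_GL_P^{-1/2},
\qquad\text{so that}\qquad
\log\frac{\T_G}{\T_P}=\log\det(I-Y)=-\sum_{i\ge1}\frac{\tr Y^i}{i}
\end{equation}
whenever $\|Y\|<1$. Leverage score sampling makes $\|Y\|_F^2$ about $n^2/s$. So
if each $\tr Y^i$ is replaced by $g^\top Y^ig$, the resulting estimate has
variance about $n^2/s$. It is too slow to evaluate, because a product with $L_G$
can cost $n^2$.

We therefore replace each factor $L_G$ by an independent sample of $s$ edges.
This leaves the mean unchanged, and we will see that it adds only $O(n^2/s)$ to
the variance. One estimate now costs about $s$, and averaging $n^2/(s\delta^2)$
of them gives error $\delta$. The total cost is $n^2\delta^{-2}$.

Two further steps serve only to remove logarithmic factors from this cost. We
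sharpen the scores of Fact~\ref{fact:upper} with five Gaussian vectors, and we
precondition the solves in $P$ by a sparser sample.

\section{Determinant Preserving Sparsification}\label{sec:sparsify}

We prove Theorem~\ref{thm:sparsify} in three steps:
\begin{enumerate}
\item Section~\ref{sec:probe} bounds the bias and variance of the estimator.
\item Section~\ref{sec:scores} computes the sampling rates.
\item Section~\ref{sec:rescale} sets the parameters and rescales.
\end{enumerate}

\subsection{Estimating a Ratio of Determinants}\label{sec:probe}

The estimator is Algorithm~\ref{alg:probe}. Here $P$ is any fixed connected graph
on $V$, and $Y$ is as in~\eqref{eq:series}.

\begin{algorithm}[ht]
\caption{$\Probe(G,P,\lambda,r)$: estimate $\log(\T_G/\T_P)$}\label{alg:probe}
Draw $z\sim\mathcal N(0,L_P)$ and set $x_0\gets L_P^{-1}z$\;
\For{$i=1,\dots,r$}{
  $G_i\gets\Sample(\lambda)$, a fresh sample of $G$\;
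  $x_i\gets x_{i-1}-L_P^{-1}L_{G_i}x_{i-1}$\;
}
\Return{$X=-\sum_{i=1}^r z^\top x_i/i$}\;
\end{algorithm}

\begin{lemma}\label{lem:probe}
Suppose that $\|Y\|\le\frac13$ and that $\tau_e/\lambda_e\le\frac1{16}$ for all
$e$. Let $\alpha=\sum_e\tau_e^2/\lambda_e$. Then
\[
\bigl|\E X-\log(\T_G/\T_P)\bigr|\le n\|Y\|^r
\qquad\text{and}\qquad
\sqrt{\Var X}\le3\|Y\|_F+5\sqrt\alpha .
\]
\end{lemma}

\begin{proof}
For each edge $e$ of $G$ let $v_e=\sqrt{w_e}\,L_P^{-1/2}b_e$. Since
$L_G\preceq\frac43L_P$, we have $\sum_ev_ev_e^\top\preceq\frac43I$ and
$\|v_e\|^2\le\frac43\tau_e$. The vector $g=L_P^{-1/2}z$ is standard Gaussian.
With $Y_j=I-L_P^{-1/2}L_{G_j}L_P^{-1/2}$,
\[
z^\top x_i=g^\top Y_i\cdots Y_1g
\qquad\text{and}\qquad
Y_j-Y=\sum_e\eta_{j,e}\,v_ev_e^\top ,
\]
where the $\eta_{j,e}$ are independent, with mean $0$ and variance
$1/\lambda_e$. By independence, $\E[z^\top x_i]=\tr Y^i$. The bias is therefore
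the tail of the series~\eqref{eq:series}, which is at most
$n\sum_{i>r}\|Y\|^i\le n\|Y\|^r$.

For the variance, note first that each factor is a contraction in mean square:
\begin{equation}\label{eq:contract}
Y^2\preceq\E Y_j^2=Y^2+\sum_e\frac{\|v_e\|^2}{\lambda_e}\,v_ev_e^\top
\preceq\Bigl(\frac19+\frac1{12}\cdot\frac43\Bigr)I\preceq\frac14I .
\end{equation}
Now replace the factors $Y$ by $Y_j$ one at a time:
\[
z^\top x_i-\tr Y^i=\bigl(g^\top Y^ig-\tr Y^i\bigr)
+\sum_{j=1}^i g^\top Y^{i-j}(Y_j-Y)Y_{j-1}\cdots Y_1g .
\]
By~\eqref{eq:gauss}, the first term has second moment
$2\|Y^i\|_F^2\le2\cdot4^{1-i}\|Y\|_F^2$. The $j$th summand equals
\[
\sum_e\eta_{j,e}\,\bigl(g^\top Y^{i-j}v_e\bigr)\bigl(g^\top Y_1\cdots Y_{j-1}v_e\bigr).
\]
To bound its second moment, average first over the $\eta_{j,e}$, then over $g$
using~\eqref{eq:gauss}, and then over $Y_1,\dots,Y_{j-1}$
using~\eqref{eq:contract}. The result is at most
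\[
\sum_e\frac3{\lambda_e}\,\|Y^{i-j}v_e\|^2\;\E\|Y_1\cdots Y_{j-1}v_e\|^2
\le3\cdot4^{1-i}\sum_e\frac{\|v_e\|^4}{\lambda_e}
\le6\cdot4^{1-i}\alpha .
\]
The triangle inequality in $L^2$ gives
\[
\sqrt{\Var X}\le\sum_{i\ge1}\frac{2^{1-i}}{i}
\Bigl(\sqrt2\,\|Y\|_F+i\sqrt{6\alpha}\Bigr)\le3\|Y\|_F+5\sqrt\alpha .
\qedhere
\]
\end{proof}

\subsection{Crude Leverage Scores in Linear Time}\label{sec:scores}

\begin{lemma}\label{lem:scores}
In $O(m)+\Otil(n)$ time one can compute numbers $c_e$ with the following
properties. On an event of high probability, $\sum_ec_e=O(n)$ and
$c_e\ge\tau_e/\polylog n$ for all $e$. Conditioned on this event,
$\E\sum_e\tau_e^3/c_e^2=O(n)$.
\end{lemma}

\begin{proof}
Use Facts~\ref{fact:upper} and~\ref{fact:chernoff} to find the bounds $u_e$ and a
graph $P$ with $\Otil(n)$ edges that is $\frac12$-close to $G$. Draw independent
$y_1,\dots,y_5\sim\mathcal N(0,L_P^{-1})$ and set
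\[
c_e=\frac{n\,u_e}{\sum_fu_f}+\sum_{j=1}^5w_e(b_e^\top y_j)^2 .
\]
This takes five solves in $P$ and constant time per edge. The first term is at
least $\tau_e/\polylog n$. Also
$\sum_ec_e=n+\sum_j\|y_j\|_G^2\le n+2\sum_j\|y_j\|_P^2$. This is $O(n)$ w.h.p.,
because the last sum has law $\chi^2_{5(n-1)}$.

The second term of $c_e$ is a $\chi^2_5$ variable multiplied by
$w_eb_e^\top L_P^{-1}b_e\ge\frac23\tau_e$. As $\E[(\chi_5^2)^{-2}]=\frac13$, we
get $\E[\tau_e^3/c_e^2]\le\tau_e$, and these bounds sum to $n-1$. Conditioning on
the bound for $\sum_ec_e$ at most doubles the expectation.
\end{proof}

\subsection{Rescaling the Sparsifier}\label{sec:rescale}

The whole routine is Algorithm~\ref{alg:sparsify}, in which $C$ is a large
constant.

\begin{algorithm}[ht]
\caption{$\textsc{SampleAndRescale}(G,\delta)$}\label{alg:sparsify}
Compute $c$ by Lemma~\ref{lem:scores}, and set $D\gets\sqrt n/\delta$ and $\lambda\gets Dc$\;
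$P\gets\Sample(\lambda)$\;
$\overline X\gets$ the average of $\lceil CD\rceil$ independent calls to $\Probe(G,P,\lambda,10)$\;
\Return{the graph $H$ obtained by multiplying all weights of $P$ by $\exp(\overline X/(n-1))$}\;
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:sparsify}]
Condition on the event of Lemma~\ref{lem:scores}. Then w.h.p.\ every sample with
rates $\lambda$, including $P$, has $O(nD)=O(n^{1.5}\delta^{-1})$ edges and takes
$O(nD)$ time to draw. Since $\tau_e/\lambda_e=\Otil(n^{-1/2})$,
Fact~\ref{fact:chernoff} shows that w.h.p.\ each of them is
$\frac12n^{-1/5}$-close to $G$.

\medskip\noindent\textbf{Running time.}
Draw $Q=\Sample(n^{1/4}c)$ once. W.h.p.\ it has $O(n^{5/4})$ edges and is
$n^{-1/10}$-close to $G$, and hence $O(n^{-1/10})$-close to $P$. To solve
$L_Px=z$, start from $x=0$ and repeat
\[
x\gets x+L_Q^{-1}(z-L_Px).
\]
A round multiplies the error by $I-L_Q^{-1}L_P$, and so shrinks its
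$\|\cdot\|_P$ norm by a factor of $O(n^{-1/10})$. A constant number of rounds
therefore gives relative error $n^{-10}$. Each round costs
$O(nD)+\Otil(n^{5/4})=O(nD)$.

A call to $\Probe$ thus takes $O(nD)$ time, and w.h.p.\ the total is
$O(m)+\Otil(n)+O(nD^2)=O(n^2\delta^{-2})$. If a run exceeds its time or edge
budget, we stop it and output any spanning tree.

\medskip\noindent\textbf{Correctness.}
By Cauchy--Schwarz and Lemma~\ref{lem:scores},
\[
\E\alpha=\frac1D\,\E\sum_e\frac{\tau_e^2}{c_e}
\le\frac1D\Bigl(\sum_e\tau_e\Bigr)^{1/2}\Bigl(\E\sum_e\frac{\tau_e^3}{c_e^2}\Bigr)^{1/2}
=O(n/D).
\]
The matrix $\Delta=L_G^{-1/2}L_PL_G^{-1/2}-I$ is a sum of rank one matrices of
norms $\tau_e$, with coefficients $N_e/\lambda_e-1$. Given $c$, these
coefficients are independent and centered, so
$\E[\|\Delta\|_F^2\mid c]=\alpha$. By Markov's inequality,
$\alpha+\|\Delta\|_F^2=O(n/D)$ with probability at least $0.99$.

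The eigenvalues of $Y$ are $t/(1+t)$, where $t$ ranges over the eigenvalues of
$\Delta$. As $\|\Delta\|\le\frac12n^{-1/5}$, it follows that $\|Y\|\le n^{-1/5}$
and $\|Y\|_F\le2\|\Delta\|_F$.

Fix $c$ and $P$ with these properties. By Lemma~\ref{lem:probe}, each call to
$\Probe$ has bias at most $1/n$ and variance $O(n/D)$. Hence
$\Var\overline X=O(n/(CD^2))=O(\delta^2/C)$. For large $C$, Chebyshev's
inequality shows that with probability at least $0.99$,
\[
\bigl|\overline X-\log(\T_G/\T_P)\bigr|\le\delta/4+1/n\le\delta/3 .
\]
Since $\T_H=\exp(\overline X)\,\T_P$, we conclude that $\T_H=(1\pm\delta)\T_G$.
The failure probabilities add up to less than $0.1$.
\end{proof}

\section{Approximate Determinant of SDDM Matrices}\label{sec:det}

An SDDM matrix is a positive definite, diagonally dominant symmetric matrix with
nonpositive off-diagonal entries. It equals $L_G$ for a connected graph $G$ with
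one extra vertex. We estimate $\T_G$ by applying Lemma~\ref{lem:probe} along a
short chain of graphs that ends in a tree.

\begin{proof}[Proof of Theorem~\ref{thm:det}]
Let $P_0$ have $\Otil(n)$ edges and be $\frac14$-close to $G$. Let $T$ be a
maximum weight spanning tree of $P_0$, and obtain $P_j$ from $P_0$ by multiplying
the weights outside $T$ by $(3/4)^j$. An edge $e$ of $P_0$ is no heavier than any
edge on its path in $T$, so Cauchy--Schwarz along that path bounds its Laplacian
by $nL_T$. Thus $L_T\preceq L_{P_J}\preceq\frac43L_T$ for
$J=\lceil\log_{4/3}(3n^3)\rceil$. Every consecutive pair $(A,B)$ in the chain
\[
G,\ P_0,\ P_1,\ \dots,\ P_J,\ T
\]
now satisfies $\frac23L_B\preceq L_A\preceq\frac43L_B$, and $B$ has $\Otil(n)$
edges.

For each pair, apply Fact~\ref{fact:upper} to $A$, and take
$\lambda_e=Cu_e\log n$ and $r=\lceil2\log_3n\rceil$. The hypotheses of
Lemma~\ref{lem:probe} hold, with $\|Y\|_F^2\le n$ and $\alpha\le n$. So
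$\Probe(A,B,\lambda,r)$ has bias at most $1/n$ and variance $O(n)$, and it takes
$\Otil(n)$ time. Put $\sigma=\delta/(2J+4)$. The median of $O(\log n)$ averages,
each of $O(n\sigma^{-2})$ calls, is within $\sigma$ of $\log(\T_A/\T_B)$ w.h.p.

Adding these $J+2$ estimates to $\log\T_T$, which is the sum of the logarithms of
the weights of $T$, gives $\log\T_G$ within $\delta/2$. The total time is
$\Otil(n^2\delta^{-2})$.
\end{proof}

\section{Bounding Total Variation Distance}\label{sec:tv}

Scaling all weights does not change the law of a random spanning tree, so
Proposition~\ref{prop:tv} is a statement about the plain sample $P$. If $P$ is
disconnected, we let $\mu_P$ be an arbitrary distribution on the spanning trees
of $G$.

\begin{lemma}\label{lem:tv}
Let $P=\Sample(\lambda)$, where $h_e=\tau_e/\lambda_e\le\frac12$ for all $e$, and
let $\beta=\sum_e\tau_eh_e^2$. Then $d_{TV}(\mu_G,\E\mu_P)\le2\sqrt\beta$.
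\end{lemma}

The count $\T_P$ need not be concentrated. The proof multiplies it by a factor
$R$ that cancels its first-order fluctuation.

\begin{proof}
Assume $\beta\le1$, as there is otherwise nothing to prove. Write
$y(T)=\prod_{e\in T}y_e$, and let $\E_T$ denote the average over $T\sim\mu_G$.
For $y\ge0$, the matrix-tree theorem and the bound $t\le\exp(t-1)$ on each
eigenvalue give
\begin{equation}\label{eq:tangent}
\E_T\,y(T)=\det\Bigl(L_G^{-1}\sum_ey_ew_eb_eb_e^\top\Bigr)
\le\exp\Bigl(\sum_e\tau_e(y_e-1)\Bigr).
\end{equation}
Let $\alpha=\sum_e\tau_eh_e$, $\theta_e=1-h_e$ and $\xi_e=N_e/\lambda_e$. Let
$R_e=\exp(\tau_e)\,\theta_e^{N_e}$ and $R=\prod_eR_e$. The Poisson generating
function gives $\E R_e=1$, $\E[R_e\xi_e]=\theta_e$, and
\[
\E R_e^2=\exp(\tau_eh_e),\qquad
\E[R_e^2\xi_e]=\theta_e^2\,\E R_e^2,\qquad
\E[R_e^2\xi_e^2]=\theta_e^2(\theta_e^2+1/\lambda_e)\,\E R_e^2 .
\]
Define $Z=\exp(\alpha)R\,\T_P/\T_G$ and $f(T)=\exp(\alpha)\,\theta(T)$. Since
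$\mu_P(T)\T_P/\T_G=\mu_G(T)\xi(T)$, every tree $T$ satisfies
\begin{equation}\label{eq:tilt}
\E[Z\mu_P(T)]=\mu_G(T)f(T).
\end{equation}

We show that $Z$ and $f$ are both close to $1$. Summing~\eqref{eq:tilt} over $T$,
and using Jensen's inequality and $\log\theta_e\ge-h_e-h_e^2$, we get
\[
\E Z=\E_Tf\ge\exp\Bigl(\alpha+\sum_e\tau_e\log\theta_e\Bigr)\ge\exp(-\beta).
\]
As $\sum_e\tau_e(\theta_e^2-1)=\beta-2\alpha$, inequality~\eqref{eq:tangent}
gives $\E_Tf^2\le\exp(\beta)$. For $Z$, expand the square over two independent
trees and apply~\eqref{eq:tangent} to each in turn:
\begin{align*}
\E Z^2&=\exp(3\alpha)\,\E_T\Bigl[\theta(T)^2\,
\E_{T'}\prod_{e\in T'}\bigl(\theta_e^2+\mathbf 1_{e\in T}/\lambda_e\bigr)\Bigr]\\
&\le\exp(\alpha+\beta)\,\E_T\prod_{e\in T}\theta_e^2\exp(h_e)
\;\le\;\exp(\alpha+\beta)\,\E_T\,\theta(T)\;\le\;\exp(\beta).
\end{align*}
The middle inequality uses $\theta_e\exp(h_e)\le1$. Hence $\E(Z-1)^2$ and
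$\E_T(f-1)^2$ are both at most $\exp(\beta)-2\exp(-\beta)+1\le4\beta$.
By~\eqref{eq:tilt},
\[
2\,d_{TV}(\mu_G,\E\mu_P)=\sum_T\bigl|\mu_G(T)-\E\mu_P(T)\bigr|
\le\E_T|1-f|+\E|Z-1|\le4\sqrt\beta .
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:tv}]
On the event of Lemma~\ref{lem:scores}, the rates of
Algorithm~\ref{alg:sparsify} satisfy $h_e\le\frac12$ and
$\E\beta=O(n/D^2)=O(\delta^2)$. Averaging Lemma~\ref{lem:tv} over $c$ gives
distance $O(\delta)$. The failure of that event and the stopped runs add at most
$1/n\le\delta$.
\end{proof}

\appendix
\section{Deferred Proofs}\label{sec:deferred}

We check that solves of relative error $\gamma=n^{-10}$ suffice in the three
places where they occur. A tilde marks a computed quantity, which we compare with
the exact one obtained from the same random choices.

\paragraph{The estimator.}
In both uses of $\Probe$, w.h.p.\ $\|g\|\le n$ and every $G_i$ is
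$\frac14$-close to $G$. Then $L_{G_i}\preceq2L_P$, so $\|Y_i\|\le1$ and
$\|x_i\|_P\le n$. Moreover $\|\tilde x_0-x_0\|_P\le\gamma n$, and
\[
\|\tilde x_i-x_i\|_P\le\|\tilde x_{i-1}-x_{i-1}\|_P+2\gamma\|\tilde x_{i-1}\|_P .
\]
By induction, $\|\tilde x_i-x_i\|_P\le(4i+1)\gamma n$ for $i\le r=O(\log n)$.
Since $|z^\top x|\le\|g\|\,\|x\|_P$ for all $x$, we get
$|\tilde X-X|\le5r\gamma n^2\le n^{-7}$. Averages and medians move by no more
than this, which is negligible against $\delta/\log n$.

\paragraph{The scores.}
In Lemma~\ref{lem:scores}, w.h.p.\ $\|\tilde y_j-y_j\|_P\le\gamma n$ for each
$j$. The vector $(\sqrt{w_e}\,b_e^\top y_j)_{j\le5}$ then moves by a squared
distance of at most $10\gamma^2n^2\tau_e$, which is less than the first term of
$c_e$. Hence $c_e/3\le\tilde c_e\le3c_e$, and the lemma holds for $\tilde c$.

\paragraph{The preconditioned iteration.}
In Section~\ref{sec:rescale}, the exact update $L_Q^{-1}(z-L_Px)$ has
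$\|\cdot\|_P$ norm at most twice that of the current error. The norms
$\|\cdot\|_P$ and $\|\cdot\|_Q$ agree within a factor of $2$. So computing the
update by Fact~\ref{fact:solve} adds only $O(\gamma)$ to the contraction factor.

\end{document}
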